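\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Thompson Moonshine from theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the Thompson Moonshine Conjecture of Harvey and Rayhaun, first proved by Griffin and Mertens. All McKay--Thompson series are written down in terms of eta and theta functions. The integrality of the multiplicities then follows from the coefficients up to $q^{29}$, and their non-negativity from the coefficients up to $q^{81}$ and one estimate that is uniform in the conjugacy class.
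\end{abstract}
\maketitle

\section{Introduction and statement of results}

Moonshine began with the discovery that the coefficients of the modular function
\[J(\tau)=q^{-1}+196\,884q+\cdots\qquad(\tau=u+iv\in\HH,\ q=e^{2\pi i\tau})\]
are dimensions of representations of the Monster. The module predicted by Conway and Norton \cite{CN} was first approached through congruences by Atkin, Fong and Smith \cite{Smith}, following Thompson, and the conjecture was settled by Borcherds \cite{Borcherds}. In weight $\frac12$, congruences combined with coefficient estimates gave the modules of Mathieu Moonshine (Gannon \cite{Gannon}) and of Umbral Moonshine (Duncan, Griffin and Ono \cite{DGO}).

Harvey and Rayhaun \cite{HR} found a further example for the Thompson group $Th$, of order $2^{15}\cdot3^{10}\cdot5^3\cdot7^2\cdot13\cdot19\cdot31$. They attach to each $g\in Th$ a multiplier $\psi_{[g]}$ and a series $\F_{[g]}=\sum c_g(n)q^n$, which is twice a Rademacher sum plus a theta correction (see Section~\ref{secRad}).

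\begin{conjecture}\label{conj}
There is a $Th$-supermodule $W=\bigoplus W_n$, graded by the integers $n\geq-3$ with $n\equiv0,1\pmod4$, such that $g$ has supertrace $c_g(n)$ on $W_n$. For $n\geq0$ the space $W_n$ is purely even if $n$ is even and purely odd if $n$ is odd. Each $\F_{[g]}$ is a weakly holomorphic modular form of weight $\frac12$ in the Kohnen plus space.
\end{conjecture}

We give a new proof of the following theorem of Griffin and Mertens \cite{GM}. Classes and irreducible characters $\chi_1,\dots,\chi_{48}$ are labelled as in \cite{ATLAS}.

\begin{theorem}\label{main}
Conjecture~\ref{conj} holds. For every $g\in Th$, of order $N$ say, the series
\[\F_{[g]}=2q^{-3}+\chi_2(g)+(\chi_4(g)+\chi_5(g))q^4+O(q^5)\]
has integer coefficients. It is the only form in $M^{!,+}_{1/2}(4N,\psi_{[g]})$ with these two properties:
\begin{itemize}
\item it equals $2q^{-3}+\chi_2(g)+O(q^4)$, and for $N=36$ more precisely $2q^{-3}+\chi_2(g)+(\chi_4(g)+\chi_5(g))q^4+O(q^{12})$;
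\item away from $\infty$ it has no pole, except for one of order $\frac34$ at $\frac1{2N}$ when $N$ is odd.
\end{itemize}
\end{theorem}

\begin{remark}
The classes $12A$ and $12B$, left out of the uniqueness statement in \cite{GM}, are included here. Two corrections to that statement are also made. It says that the series vanish at the remaining cusps, and this must be read as having no pole, since $\F_{[1A]}$ is non-zero at the cusp $0$. With this reading the coefficient of $q^9$ has to be fixed when $N=36$, because one could add $\sum_m(q^{9m^2}-q^{36m^2})$.
\end{remark}

As in all the proofs by congruences, the task is to show that for $n\geq0$ the multiplicities in
\[\omega_n(g):=(-1)^nc_g(n)=\sum_{j=1}^{48}m_j(n)\chi_j(g)\]
are non-negative integers. (For $W_{-3}$ one takes two even copies of the trivial module.) In \cite{GM}, computer algebra is used to show that the shadows of the Rademacher sums vanish and that their coefficients are integers. Some fifty congruences are then checked against a Sturm bound of almost $2000$. Finally, explicit bounds for Selberg--Kloosterman zeta functions reduce positivity to $n\leq375$.

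We start from closed formulas, for which weak holomorphy and integrality are evident, and recognize them as Rademacher sums by an orthogonality property. No shadows or Kloosterman sums have to be studied. The formulas show that every $\omega_n$ is a virtual character once those with $n\leq29$ are, so no list of congruences is needed. Positivity for $n\geq84$ follows in about a page from the classical spectral gap in weight $\frac12$. A finite calculation remains. It involves $43$ coefficients of each series, is small enough to do by hand, and is recorded in Tables~\ref{tabLow} and~\ref{tabMid}.

Several ingredients come from earlier work. The use of Brauer's theorem is Thompson's \cite{Smith}. Formulas equivalent to most entries of Table~\ref{tabEven}, and to \eqref{eq1A2}, were observed in \cite[Section 5]{GM} in connection with replicability, but play no part in the proof there. We also use Kneser's neighbouring lattices \cite{Kneser} and Serre's way of obtaining congruences from traces \cite{Serre}. For later developments in Thompson Moonshine see \cite{DHR}.

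Section~\ref{secPre} collects the tools. Section~\ref{secId} gives the formulas and proves the uniqueness statement. Sections~\ref{secInt} and~\ref{secPos} show that the multiplicities are integral and non-negative.

\section{Preliminaries and Notation}\label{secPre}
\subsection{Class functions}
Write $C(g)$ for the centralizer of $g$, and fix a prime $p$. Call a class function \emph{admissible} if its inner products with all $\chi_j$ are $p$-integral algebraic numbers. The \emph{section} $(p,g_0)$ consists of the elements whose $p$-regular part is conjugate to $g_0$. Functions on a section are extended by zero.

\begin{lemma}\label{brauer}
Let $\omega$ be a rational-valued class function.
\begin{enumerate}
\item If $\omega(g)/|C(g)|$ is $p$-integral for all $g$, then $\omega$ is admissible.
\item $\omega$ is admissible if and only if its restriction to every section is.
\item If $p$ divides $|C(g_0)|$ exactly once, an integer-valued class function on $(p,g_0)$ is admissible if and only if it is constant modulo $p$.
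\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. By Brauer's theorem, admissibility can be tested on elementary subgroups. Such a subgroup is the product of a $p$-group and a $p'$-group, and the indicator function of a section is inflated from the second factor. It is therefore admissible. Since admissible functions form a ring, (2) follows. Part (3) follows from (1), (2) and the fact that characters are constant on a section modulo each prime above $p$.
\end{proof}

\subsection{Modular forms of weight $\frac12$}
Let $\theta_j=\sum_{m\equiv j\,(2)}q^{m^2/4}$ and $\theta=(\theta_0,\theta_1)$. For $\gamma=\sm abcd\in\SL_2(\Z)$ we have $\theta(\gamma\tau)=J_\gamma(\tau)\theta(\tau)$, where $J_\gamma$ is $\sqrt{c\tau+d}$ times a unitary matrix. This matrix is scalar on $\Gamma(4)$, diagonal on $\Gamma_0(4)$, antidiagonal on the rest of $\Gamma_0(2)$, and proportional to $\sm111{-1}$ for $S=\sm0{-1}10$. Put $T=\sm1101$ and $f|\gamma=J_\gamma^{-1}f(\gamma\tau)$.

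Let $\alpha\in\Q/\Z$ have denominator $h\mid\gcd(N,24)$. We write $\M(N,\alpha)$ for the space of weakly holomorphic $f=(f_0,f_1)$ with
\[f|\gamma=\psi(\gamma)f,\qquad\psi(\gamma)=e^{-2\pi i\alpha cd/N}\qquad(\gamma\in\Gamma_0(N)).\]
Then $f_j=\sum_{n\equiv j\,(4)}c(n)q^{n/4}$, and we call $c(n)$ the $n$th coefficient of $f$. There is an inclusion $\M(N,\alpha)\subset\M(kN,k\alpha)$, and a trace $f\mapsto\sum_\gamma\overline{\psi(\gamma)}f|\gamma$ in the other direction.

The function $\breve f=f_0(4\tau)+f_1(4\tau)=\sum c(n)q^n$ lies in the plus space of level $4N$, with multiplier $e^{-2\pi i\alpha cd/4N}$. Call $f$ \emph{optimal} if $f=(0,2q^{-3/4})+O(1)$ at $\infty$ and $f$ is bounded at the other cusps of $\Gamma_0(N)$. In that case $\breve f$ has exactly the poles described in Theorem~\ref{main}. Indeed, the cusps that $\tau\mapsto4\tau$ sends to $\infty$ are $\infty$ and, for odd $N$, also $\frac1{2N}$ and $\frac1N$. The expansions at the last two are given by $f_1$ and $f_0$ respectively.

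For a square $m$ let $\vt_m$ be the vector with $\breve\vt_m=\sum_kq^{mk^2}$, and put $\vt_m^*=3\vt_{9m}-\vt_m$. Then $\vt_m\in\M(m,0)$ and $\vt_m^*\in\M(3m,\frac13)$, and
\[\breve\vt_1^*=2\sum_kw(k)q^{k^2},\qquad w(k)=1\text{ if }3\mid k,\quad w(k)=-\tfrac12\text{ otherwise}.\]

We write $\eta_d=\eta(d\tau)$ and use the standard rules for eta quotients \cite{Koehler}. The order of $\prod_{d\mid N}\eta_d^{r_d}$ at $a/c$ is a positive multiple of $\sum r_d\gcd(c,d)^2/d$. If the quotient has weight $0$ and integral order at $\infty$, and $\prod d^{r_d}$ is a square, then multiplying by it adds $\frac N{24}\sum r_d/d$ to $\alpha$.

\begin{lemma}\label{hol}
For every pair $(N,\alpha)$ used in this paper, a holomorphic scalar form of weight $\frac12$, level $4N$ and the above multiplier is supported on square exponents. For the pairs in Table~\ref{tabData} it is determined by its coefficients of $q^0$ and $q^1$, together with those of $q^4$ and $q^9$ if $N=36$.
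\end{lemma}
\begin{proof}
The form has trivial character on $\Gamma_0(4Nh)$, and $Nh$ is never divisible by $128$, by $432$ or by the cube of a prime $\geq5$. By the Serre--Stark basis theorem \cite{SS} it is a combination of the $\breve\vt_m$, hence of the series
\[\sum_{m\mid e}\mu(e/m)\,m\,\breve\vt_{m^2}=\varphi(e)+2\mu(e)q+\cdots.\]
At the cusp $0$ this series becomes $\sum q^{r^2/4}$, summed over the rationals $r$ with denominator exactly $e$. So it can occur only if $N/e^2\equiv\alpha\pmod1$. For $N\neq36$ the set of such $e$ has at most one element or is $\{1,2\}$, $\{1,3\}$ or $\{3,6\}$, and the first two coefficients suffice. For $N=36$ we get the span of $\breve\vt_1,\breve\vt_4,\breve\vt_9,\breve\vt_{36}$.
\end{proof}

\begin{lemma}[Sturm \cite{Sturm}]\label{sturm}
Let $F$ be a weakly holomorphic scalar form of weight $k$ on $\Gamma_0(L)$, with a multiplier of finite order and with rational coefficients of bounded denominator. Suppose that its poles away from $\infty$ have total order at most $\nu$. If the coefficient of $q^m$ is $p$-integral for all $m\leq\frac k{12}[\SL_2(\Z):\Gamma_0(L)]+\nu$, then all coefficients are.
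\end{lemma}
\begin{proof}
Otherwise a multiple of $F$ is non-zero modulo $p$, with order exceeding the bound. Scale each of its other $\SL_2(\Z)$-translates to be integral and non-zero modulo a prime above $p$. Reduction can only raise their orders. A power of the product of all translates then violates the valence bound for level one forms modulo $p$.
\end{proof}

Put $\|r\|^2=\int_{\Gamma_0(N)\backslash\HH}|r|^2v^{-3/2}\,du\,dv$. The weight $\frac12$ Laplacian with theta multiplier on $\Gamma_0(4L)$ has lowest eigenvalue $\frac3{16}$, attained exactly on the holomorphic forms. The rest of its spectrum lies in $[\frac{15}{64},\infty)$. This is Selberg's bound transported by the Shimura correspondence; see \cite{GS} and \cite[Section 3]{Sarnak}. The map $r\mapsto\breve r$ carries the statement over to our vector-valued functions. Thus, if $r$ is square-integrable, transforms like an element of $\M(N,\alpha)$ and is orthogonal to the holomorphic forms, then
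\begin{equation}\label{gap}
\tfrac3{64}\|r\|^2\leq\|2v\,\partial r/\partial\overline\tau\|^2.
\end{equation}

\subsection{Rademacher sums and McKay--Thompson series}\label{secRad}
Let $p_s$ be the eigenfunction of the weight $\frac12$ Laplacian with eigenvalue $s(1-s)$ that has the shape $(0,m_s(v)e^{-3\pi iu/2})$, is $O(v^{s-1/4})$ as $v\to0$, and is asymptotic to $(0,q^{-3/4})$ as $v\to\infty$. For $\Re s>1$ put $P_s=\sum_{\Gamma_\infty\backslash\Gamma_0(N)}\overline{\psi(\gamma)}\,p_s|\gamma$. The Rademacher sum $Z_{N,\alpha}$ is the value of $\breve P_s$ at $s=\frac34$. Its coefficients are the Kloosterman series of \cite{HR}, which we sum, as usual, by analytic continuation in $s$. For $g$ of order $N$,
\[\F_{[g]}=2Z_{N,\alpha}+\breve\vt_g,\]
where $\alpha$, which encodes $\psi_{[g]}$, and the correction $\vt_g\in\M(N,\alpha)$ are listed in Table~\ref{tabData}.

The Petersson product of an optimal form and a holomorphic form is defined by removing shrinking horoballs. The limit exists, however they shrink, because the polar term integrates to zero along horocycles. Call an optimal form \emph{reduced} if it is orthogonal to all holomorphic forms in $\M(N,\alpha)$.

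\begin{lemma}\label{rad}
\begin{enumerate}
\item If $z\in\M(N,\alpha)$ is reduced, then $\breve z=2Z_{N,\alpha}$.
\item An optimal form supported on $n\equiv5\pmod8$, or on $n\equiv6\pmod9$, is reduced.
\item The trace of a reduced form is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Form $P_s^\circ$ like $P_s$, after cutting off $p_s$ smoothly below $v=1$. Then $P_s-P_s^\circ$ is the resolvent applied to a compactly supported Poincar\'e series, which is orthogonal to the holomorphic forms by unfolding. So $P_s-P_s^\circ$ continues to $s=\frac34$ and remains square-integrable and orthogonal to these forms. Hence $2P_{3/4}-z$ lies in the lowest eigenspace and is orthogonal to it, and so it vanishes.

(2) The translations $\tau\mapsto\tau+\frac12$ and $\tau\mapsto\tau+\frac49$ preserve the volume-normalized Petersson product on congruence subgroups. Forms supported on disjoint residue classes modulo $8$ or $9$ are therefore orthogonal. The two given classes contain no squares, so Lemma~\ref{hol} applies.

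(3) The trace preserves optimality and is adjoint to the inclusion.
\end{proof}

\section{Identifying the McKay--Thompson series as theta quotients}\label{secId}
For each $g$ we exhibit a reduced form $z_g\in\M(N,\alpha)$. Then $f_g:=z_g+\vt_g$ is optimal and $\breve f_g=\F_{[g]}$.

\subsection{Elements of even order and their squares}
For $g$ of even order let $U_g$ be the function in Table~\ref{tabEven}. It lies in $q^{-3/4}\Z[[q^2]]$.

\begin{proposition}\label{even}
The vector $(0,U_g)$ is a reduced form of level $\operatorname{lcm}(4,N)$ with the multiplier attached to $g$. In particular $z_g=(0,U_g)$ if $4\mid N$.
\end{proposition}
\begin{proof}
By Lemma~\ref{rad}(2), only the multiplier and the absence of further poles need checking. We have
\begin{equation}\label{etas}
\theta_1=2\eta_4^2/\eta_2,\qquad\theta_1-3\theta_1(9\tau)=2\eta_2^2\eta_{12}/(\eta_4\eta_6),\qquad U_{2A}=\theta_1\cdot(\eta_1^8/\eta_4^8+8).
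\end{equation}
So the rules for eta quotients settle all cases except $\operatorname{lcm}(4,N)=4M$ with $M=5,7,15$. In these, $U_g/\theta_1$ is a quotient of two binary theta series on $\Gamma_0(4M)$, whose multipliers agree apart from the cubic character contributed by $w$. The denominator $\theta_1(M\tau)$ of $U_g$ vanishes only at the cusps $1/4d$ with $d\mid M$, to order $d/4$. By Poisson summation, the numerator has order at least $\frac12$ at $d=1$ for $M=5,7$. For $M=15$ it has order at least $\frac13,1,\frac53$ at $d=1,3,5$.
\end{proof}

\begin{lemma}\label{descent}
Let $g$ have order $2M$ with $M$ odd. Put $R=U_g/\theta_1$ and $E_g=\theta_0\cdot(R\circ\gamma)=\sum e(k)q^k$, where $\gamma\in\Gamma_0(6M)\setminus\Gamma_0(4)$. Then $z_g=(E_g,U_g)$, and the $n$th coefficient of $z_{g^2}$ is
\begin{equation}\label{eqdesc}
c_g(n)-2e(n).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{rad}(3), $z_g$ and $z_{g^2}$ are the traces of $(0,U_g)=\diag(0,R)\,\theta$. Choose $\sigma\in\Gamma_0(3M)$ with $\sigma\equiv S\pmod4$. Coset representatives are $1,\gamma$ for level $2M$, and in addition $\sigma T^k$ $(k\bmod4)$ for level $M$. The shapes of $J_\gamma$ and $J_\sigma$ give
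\[(0,U_g)|\gamma=(E_g,0),\qquad(0,U_g)|\sigma=\tfrac12R(\sigma\tau)(\theta_0-\theta_1)\cdot(1,-1).\]
Put $\tau'=(\tau+2)/4$. Multiplying matrices shows that $\sigma\tau+\frac12=\gamma'\tau'$ with $\gamma'\in\Gamma_0(6M)\setminus\Gamma_0(4)$. Moreover $R(\tau+\frac12)=-R(\tau)$ and $(\theta_0-\theta_1)(\tau)=\theta_0(\tau')$. Hence $(0,U_g)|\sigma=-\frac12E_g(\tau')\cdot(1,-1)$, and summing over $k$ gives \eqref{eqdesc}.
\end{proof}

The theta transformation formula gives the expressions for $E_g$ in Table~\ref{tabEven}; they lie in $\Z[[q]]$. Since $z_{9B}=z_{9A}$, only the orders $13,19,21,27,31,39$ remain.

\subsection{Elements of order 27}
Put $\xi=(-\theta_1(3\tau),\theta_0(3\tau))$ and $G=2\xi\,\eta_1^9/\eta_3^9$. Then $G$ is fixed by $T$. Also $G|S$, a multiple of $(\theta_1(\tau/3),-\theta_0(\tau/3))\,\eta(\tau)^9/\eta(\tau/3)^9$, is fixed by $T^3$. So $G\in\M(3,0)$, and
\[z_{27}:=2\xi(9\tau)\,\eta_9/\eta_{27}=G(9\tau)\,\eta_{27}^8/\eta_9^8\]
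lies in $\M(27,\frac13)$. It is optimal and supported on $n\equiv6\pmod9$, so it is reduced.

\subsection{Elements of order 13, 19, 21, 31 and 39}
For $N=19,21,31,39$ the number $\lambda=\sqrt{4N-75}$ equals $1,3,7,9$. Let $\epsilon$ be the constant function $1$ or, when $3\mid N$, the function $w$. Define a vector $H_N^\epsilon$ with integer coefficients by
\[\breve H_N^\epsilon=\frac1{\eta(4N\tau)}\sum_{a\equiv\lambda b\,(25)}\epsilon(a)\Big(\frac{12}b\Big)q^{(6a^2+Nb^2)/150}=2q^{-3}+O(q).\]

\begin{lemma}\label{neighbour}
We have $H_N^1\in\M(N,0)$ and $H_N^w\in\M(N,\frac13)$. If $H^\epsilon_N$ has coefficients $c(n)$, its trace to level $N/e$ has coefficients $\sum_{d\mid e}d\,c(d^2n)$; here $3\nmid e$ if $\epsilon=w$. The following forms are optimal: $H_p:=H_p^1$ for $p=19,31$; the trace $H_p$ of $H^1_{3p}$ to level $p$, for $p=7,13$; and $H_{21}^w$ and $H_{39}^w$.
\end{lemma}
\begin{proof}
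Give $\Q^2$ the quadratic form $a^2/4N+b^2/24$. The lattices $\Z^2$ and $\frac15\{(a,b):a\equiv\lambda b\ (25)\}$ agree at all primes except $5$. Both are self-dual at $5$, because $6\lambda^2+N=25(N-18)$. They are thus the duals of even lattices with the same discriminant form, and their coset theta series transform by the same Weil representation. For $\Z^2$, summing over $a\equiv\rho\pmod{2N}$ with weight $(\frac{12}b)$ gives $2\eta\,\theta_{N,\rho}$, where $\theta_{N,\rho}=\sum_{a\equiv\rho\,(2N)}q^{a^2/4N}$. Hence the functions
\[h_\rho=h_{-\rho}=\eta^{-1}\sum_{a\equiv\lambda b\,(25),\ a\equiv5\rho\,(2N)}\Big(\frac{12}b\Big)q^{(6a^2+Nb^2)/600N}\]
transform under $\SL_2(\Z)$ exactly as the $\theta_{N,\rho}$ do. Only those with $5\rho\equiv\pm\lambda$ have a pole.

Replacing each $\theta_{N,\rho}(N\tau)$ by $h_\rho(N\tau)$ turns $\vt_1$ into $H_N^1$ and $\frac12\vt_1^*$ into $H_N^w$. The $\theta_{N,\rho}$ with $0\leq\rho\leq N$ are linearly independent, so the transformation laws carry over.

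The expansions at the cusps carry over too. The cusps are the $\sigma_d\infty$ with $d\mid N$, where $\sigma_d\in\Gamma_0(N/d)$ has lower right entry divisible by $d$, and $\diag(N,1)\sigma_d\in\SL_2(\Z)\diag(N/d,d)$. Unless $\epsilon=w$ and $3\mid d$, the theta series is an eigenvector of $\sigma_d$, and we obtain
\[(H_N^\epsilon|\sigma_d)_j=\psi(\sigma_d)\sum_{d\mid\rho,\ \rho\equiv j\,(2)}\epsilon(\rho)\,h_\rho(N\tau/d^2).\]
Summing over the cosets $\sigma_dT^k$ $(k\bmod d)$ gives the formula for the trace. We also see that a pole requires $d\mid\lambda$, that is, $d=1$ or $d=3$. Both of these cusps lie above the cusp $\infty$ of $\Gamma_0(p)$. Finally, if $3\mid d$, then $\vt_1^*|\sigma_d$ involves only powers $q^{k^2/36}$ with $3\nmid k$. So $H_N^w|\sigma_d$ involves only $h_\rho$ with $3\nmid\rho$, and these have no pole because $3\mid\lambda$.
\end{proof}

By the proof of Lemma~\ref{hol}, the reduced forms of levels $p$ and $3p$ are $H_p+\kappa\vt_1$ and $H_{3p}^w+\kappa'\vt_1^*$ for some constants $\kappa,\kappa'$. Their traces $z_{1A}$ and $z_{3A}$ have constant terms $8$ and $2$ by \eqref{eqdesc}. Hence $\kappa=8/(p+1)$ and $\kappa'=1/(p+1)$. Adding the theta corrections gives
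\begin{equation}\label{large}
\begin{gathered}
f_{7A}=H_7+3\vt_1,\quad f_{13A}=H_{13}+\vt_1,\quad f_{19A}=H_{19}+\vt_1,\quad f_{31AB}=H_{31},\\
f_{21A}=H_{21}^w,\quad f_{39AB}=H_{39}^w+\tfrac12\vt_1^*.
\end{gathered}
\end{equation}
The formula for the trace, together with $w\equiv1\pmod3$, also yields
\begin{equation}\label{largecong}
f_{1A}\equiv H_p+248\vt_1,\quad f_{3A}\equiv H_{3p}^w+7\vt_1^*\pmod p,\qquad H_p\equiv H_{3p}^w\pmod3.
\end{equation}

\subsection{The first coefficients and uniqueness}
Every $\F_{[g]}$ is now known to be weakly holomorphic, with integer coefficients and with the poles stated in Theorem~\ref{main}. Expanding the formulas and comparing with the character table gives the following. Such decompositions were the original evidence in \cite{HR}.

\begin{proposition}\label{low}
We have $\omega_{-3}=-2\chi_1$, $\omega_0=\chi_2$, $\omega_1=0$ and
\begin{gather*}
\omega_4=\chi_4+\chi_5,\quad\omega_5=\chi_9+\chi_{10},\quad\omega_8=\chi_{17}+\chi_{18},\quad\omega_9=\chi_{22}+\chi_{23},\\
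\omega_{12}=2\chi_{40},\quad\omega_{13}=\chi_{14}+\chi_{15}+2\chi_{46}.
\end{gather*}
For $16\leq n\leq29$, $\omega_n$ is the character given in Table~\ref{tabLow}.
\end{proposition}

\begin{proposition}\label{unique}
The two properties in Theorem~\ref{main} determine $\F_{[g]}$.
\end{proposition}
\begin{proof}
The difference $F$ of two such forms has no pole at $\infty$. By the plus condition, $F(\tau)$ is a linear combination of $F(\tau\pm\frac14)$. For odd $N$ the points $\frac1{2N}\pm\frac14$ are equivalent to $\infty$, so $F$ has no pole at $\frac1{2N}$ either. Thus $F=0$ by Lemma~\ref{hol}.
\end{proof}

\section{Integrality of the multiplicities}\label{secInt}
Fix a prime $p$. Congruences in this section are $p$-adic. Call a $\Q$-vector space of series in $q^{1/4}$ \emph{short} if each member whose coefficients with $n\leq29$ are $p$-integral has only $p$-integral coefficients. An example is the span of $p$-integral series with unit leading coefficients in distinct degrees $n\leq29$.

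\begin{lemma}\label{short}
Suppose that the $f_g$, for $g$ in a section, lie in one short space after their coefficients are changed by admissible functions. (For instance, $f_g$ may be changed modulo $|C(g)|$.) Then every $\omega_n$ is admissible on the section. The two components may be treated separately.
\end{lemma}
\begin{proof}
For the changed series $f_g'$, consider $\sum_{[g]}\overline{\chi_j(g)}f'_g/|C(g)|$. Its coordinates in an integral basis of $\Q(\chi_j)$ lie in the short space. They are $p$-integral for $n\leq29$ by Proposition~\ref{low} and Lemma~\ref{brauer}(2), and hence for all $n$.
\end{proof}

We also use the $q$-expansion principle \cite[VII.3.12]{DR}: if a weakly holomorphic modular function of level $L$ has $p$-integral coefficients, so does its composite with any $\gamma\in\Gamma_0(p^k)$, where $p^k\,\|\,L$. By Lemma~\ref{descent}, it follows for odd $p$ that $\sum a_gE_g$ is $p$-integral whenever $\sum a_gU_g$ is. So if $p$ is odd and $g_0$ has order $2\bmod4$, only the $U_g$ need to be considered.

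\begin{proposition}\label{virtual}
Every $\omega_n$ is a virtual character.
\end{proposition}
\begin{proof}
The $m_j(n)$ are rational, since $f_g$ depends only on the group generated by $g$. By Lemma~\ref{brauer} it is enough to prove admissibility on the sections $(p,g_0)$ for which $p$ divides $|C(g_0)|$.

\smallskip\noindent\emph{Step 1: congruences visible in the formulas.} Here we apply Lemma~\ref{brauer}(3). Equations \eqref{large} and \eqref{largecong} settle all sections with $p\geq13$, as well as $(7,3A)$, $(3,7A)$ and $(3,13A)$. The congruence $\eta_{pd}\equiv\eta_d^p\pmod p$ and Table~\ref{tabEven} settle $(5,4B)$, $(3,4B)$, $(3,8A)$ and $(3,8B)$. Equation \eqref{eqdesc} settles $(2,15A)$ and $(2,15B)$.

\smallskip\noindent\emph{Step 2: Sturm's bound.} We apply Lemma~\ref{sturm} to an arbitrary linear combination $f$ of the series in a section, as follows. Here $\partial=q\frac d{dq}-\frac1{24}E_2$ is the Serre derivative.
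\[\begin{array}{c|c|c|c|c|c}
p&g_0&\text{scalar forms}&L&\nu&\text{bound on }n\\\hline
5,7&1A&\det(\theta,f),\ \det(\partial\theta,f)&p&3p/4&4p+1\\
5,7&2A&f_1&4p&3p/4&4p+1\\
5&6A&f_1&60&15/4&39\\
3&10A&f_1&60&9/4&33\\
2&\text{order }M=3,5,7,9&f_0,\ f_1&4M&15/4&27
\end{array}\]
In the first row the determinants have weights $1$ and $3$. They recover $f$ by Cramer's rule, because $\det(\theta,\partial\theta)=\frac12\eta^6$. In the third and fourth rows the coefficients with $n=33$ vanish, and so do $c_{6A}(37)$ and $c_{30AB}(37)$. Hence $n\leq29$ suffices in every row.

In the last two rows the series must first be moved to the stated level and multiplier. For $(3,10A)$, replace $w$ by $1$ in $U_{30AB}$, which is a change modulo $3$. The new numerator has order at least $1$ at each cusp $1/4d$. So the only possible new pole is at $1/20$, where $U_{10A}$ already has a pole of the larger order $\frac94$. For $p=2$, the classes whose order does not divide $4M$, or whose multiplier has even order, are $12D$, $20A$, $24AB$ and $24CD$. For these we use
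\[U_{12D}\equiv U_{6A},\quad U_{24AB}\equiv U_{6B}\pmod8,\qquad U_{20A}\equiv U_{10A},\quad U_{24CD}\equiv U_{6A}\pmod4.\]
These follow from \eqref{etas}, from $\eta_d^2/\eta_{2d}\equiv1\pmod2$, and from the classical identity $2\eta_2\eta_{10}=\sum_{a+b\text{ odd}}(-1)^bq^{(a^2+5b^2)/2}$. The first three are congruences modulo $|C(g)|$. The last change is admissible because $\chi_j(24C)+\chi_j(24D)$ is always even.

Lemma~\ref{short} now settles the sections in the table. By \eqref{eqdesc} and Lemma~\ref{brauer}(3), the sections $(5,3C)$ and $(3,5A)$ follow from $(5,6A)$ and $(3,10A)$. The section $(7,4A)$ follows from $(7,2A)$, since $8\vt_4\equiv\vt_4\pmod7$. Four sections remain.

\smallskip\noindent\emph{Step 3: the section $(2,1A)$.} Put $X=\eta_4^8/\eta_1^8$, $Y=\theta_1^4/16\theta_0^4=X/(1+16X)$ and $y=\eta_4^{12}/(\eta_2^4\eta_8^8)$. Comparing divisors on $X_0(8)$, which has Hauptmodul $y$, gives $1/X=y-8+16/y$ and
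\[U_g/\theta_1=y+\frac{16}y,\quad y-\frac{16}y,\quad y\Big(1-\frac{16}{y^2}\Big)^{1/2},\quad y\Big(1-\frac{16}{y^2}\Big)^{1/4}\qquad(g=4A,\,4B,\,8A,\,8B).\]
Also $f_{2A}=(\theta_0(256Y-8),U_{4A})$. The functions $(f_{1A}-f_{2A})_j/\theta_j$ on $X_0(4)$ have a pole only at $0$, of order at most $3$. So they are cubics in $X$, and the first coefficients give
\begin{equation}\label{eq1A2}
f_{1A}-f_{2A}=\begin{pmatrix}\theta_0\,(2^8+13\cdot2^{12}X+11\cdot2^{18}X^2+2^{25}X^3)\\-\theta_1\,(21\cdot2^{12}X+13\cdot2^{18}X^2+2^{25}X^3)\end{pmatrix}.
\end{equation}
Now use $X\equiv Y\equiv1/y\pmod8$ and the binomial series. Modulo $|C(g)|$, the first components lie in the span of $\theta_0$ and $\theta_0Y$, and the second in the span of $\frac12\theta_1y^{1-2i}$ for $i=0,1,2$. Both spaces are short.

\smallskip\noindent\emph{Step 4: the sections $(3,2A)$ and $(3,4A)$.} Put $r=\theta_1(9\tau)/\theta_1=q^2+\cdots$ and $\zeta=\theta_1(3\tau)^4/\theta_1^4$. Then
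\[\zeta=r-3r^2+3r^3,\qquad U_{2A}=U_{6C}\,(1+18\zeta-27\zeta^2).\]
The first identity is Ramanujan's \cite[Chapter 20, Entry 1]{Berndt}. By the valence formula on $\Gamma_0(12)$, the second follows from the agreement of the terms $2q^{-3/4}(1+21q^2-42q^4)$. For $g=6B,6A,18A,18B$, the quotient $U_g/U_{6C}$ therefore equals
\[1-3r,\qquad(1-3r)^2,\qquad1-3r+3r^2,\qquad(1-3r+3r^2)(1-3r(3\tau)).\]
We have $r(3\tau)\equiv r^3$ and $\zeta^2\equiv r^2\pmod3$. So modulo $|C(g)|$, every $U_g$ in the two sections lies in the short space spanned by $U_{6C}\,r^i$ for $0\leq i\leq3$. In $(3,4A)$, the first components lie in the short space spanned by $\theta_0$ and $\theta_0(9\tau)$.

\smallskip\noindent\emph{Step 5: the section $(3,1A)$.} Put $x=\eta_9^3/\eta_1^3$, $A=\eta_3^3/\eta_9^3$ and $\delta=\vt_1-\vt_9$. The cubic theta functions $a=\sum q^{m^2+mn+n^2}$ and $b=\eta_1^3/\eta_3$ satisfy \cite{BBG}
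\[a=(1+9x)b,\qquad a(3\tau)=(1+3x)b,\qquad P:=1+9x+27x^2=\eta_3^{12}/(\eta_1^9\eta_9^3).\]
Multiplying out theta series gives $\det(\vt_9,\vt_1)=2\eta_3^2$, $\det(\vt_1,\xi)=a$, $\det(\vt_9,\xi)=a(3\tau)$, and $\det(\vt_m,3\xi(9\tau)-\xi)=2b(3\tau)$ for $m=1,9$. By Cramer's rule,
\begin{equation}\label{cramer}
PG=2A\xi=(1+3x)\frac\delta x-6\vt_9,\qquad A\,(3\xi(9\tau)-\xi)=\delta\,\frac{\eta_3^4}{\eta_9^4}=P^{1/3}\frac\delta x.
\end{equation}
With $s=xP=\eta_3^{12}/\eta_1^{12}$ we have
\begin{gather*}
f_{3A}=(1+9x)^2G+9\vt_1^*,\qquad f_{3B}=G+9\vt_1,\qquad f_{3C}=(1+9x)G,\\
f_{9A}=PG+9\vt_9,\qquad f_{9B}=PG,\qquad f_{9C}=P^{1/3}\delta/x,\\
f_{1A}=(1-3^5s-7\cdot3^9s^2-3^{14}s^3)\,G+(252+8\cdot3^8s+4\cdot3^{12}s^2)\,\vt_1.
\end{gather*}
The first six right-hand sides are optimal forms with the correct multiplier and the correct coefficients for $n=0,1$, so Lemma~\ref{hol} applies. For the last, write $f_{1A}$ in the basis $G,\vt_1$. The determinant $\det(\vt_1,G)=2a\eta_1^9/\eta_3^9$ vanishes in $\HH$ only at the elliptic points of $\Gamma_0(3)$, and only simply. The two coordinates are $\Gamma_0(3)$-invariant, so they have no poles in $\HH$. Their only pole is at $0$, of order at most $3$. They are thus cubics in $s$, and are read off from the coefficients with $n\leq12$.

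Let $V$ be the short space of all series
\[P^{-1}\big(p_1(x)\,\delta/x+p_2(x)\,\vt_9\big),\qquad\deg p_1\leq4,\quad\deg p_2\leq3.\]
By \eqref{cramer} it contains $f_g$ for $g=3A,3B,3C,9A,9B$, and it contains $f_{1A}$ modulo $3^{10}$. From $P=(1+3x)^3-27x^3$ we get $P^{4/3}\equiv(1+3x)^4-36x^3(1+3x)\pmod{81}$, so $V$ contains $f_{9C}$ modulo $81$.

For order $27$ put $K=2A\xi(9\tau)$. By \eqref{cramer}, $K\equiv(1+3x-6x^3)\delta/x-2\vt_9\pmod9$. Modulo $3$ we have $x\equiv\eta^{24}$, $A\equiv\eta^{-18}$ and $\delta\equiv xPG\equiv2\xi\eta^6$, whence $\delta(9\tau)\equiv x^3K$. Therefore
\[z_{27}=P(3\tau)^{1/3}K\equiv(1+3x^3)K,\qquad\vt_9^*=2\vt_9-3\delta(9\tau)\equiv2\vt_9-3x^3K\pmod9.\]
Since $P\equiv1\pmod9$, both series lie in $V$ modulo $9$. The resulting changes on $(27A,27B,27C)$ are combinations of $9\cdot(1,1,1)$ and $9\cdot(2,-1,-1)$. These are admissible, because $\chi_j(27B)+\chi_j(27C)\equiv2\chi_j(27A)\pmod3$. Lemma~\ref{short} completes the proof.
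\end{proof}

\section{Positivity of the multiplicities}\label{secPos}
We compare $z_g$ with a cut-off Poincar\'e series and bound the difference by \eqref{gap}. Put
\[\Phi(t)=\Big(1+\frac3{2t}\Big)e^t+6\sqrt{t+\tfrac32}\;e^{0.69t}.\]

\begin{lemma}\label{estimate}
Let $z\in\M(N,\alpha)$ be reduced, with coefficients $2a(n)$. If $n\geq84$ and $t=\pi\sqrt{3n}/N$, then $|a(n)|\leq(n/3)^{1/4}\,\Phi(t)$.
\end{lemma}
\begin{proof}
Put $\kappa=\sqrt{n/3}$ and $v_0=1/(N\kappa)$, so that $t=\pi nv_0=3\pi\kappa/N$. Let $\phi(v)$ rise linearly from $0$ to $1$ on $[1/N,2/N]$ and be constant on either side. Write
\[\tfrac12z=Q+r,\qquad Q=\sum_{\Gamma_\infty\backslash\Gamma_0(N)}\overline{\psi(\gamma)}\,(0,\phi(v)q^{-3/4})|\gamma.\]
The terms of $Q$ have disjoint supports. The function $r$ is square-integrable, and it is orthogonal to the holomorphic forms because $z$ and $Q$ are. Since $\partial r/\partial\overline\tau=-\partial Q/\partial\overline\tau$, inequality \eqref{gap} gives
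\begin{equation}\label{rnorm}
\|r\|^2\leq\tfrac{64}3N^2\int_{1/N}^{2/N}v^{1/2}e^{3\pi v}\,dv\leq26.01\sqrt N\,e^{2t/\kappa}.
\end{equation}

The $n$th Fourier modes satisfy $a(n)e^{-\pi nv/2}=Q_n(v)+r_n(v)$. We integrate this identity against $e^{-\pi nv/2}v^{-3/2}$ over $v\geq v_0$. The left side gives $a(n)I$, where
\[I=\int_{v_0}^\infty e^{-\pi nv}v^{-3/2}\,dv\geq\frac{e^{-t}v_0^{-1/2}}{t+3/2}.\]
Only terms with $|c|\geq N$ contribute to $Q_n$, and at each point at most one of them is non-zero. Hence $|Q_n(v)|\leq(Nv)^{-1/2}e^{3\pi/(2N^2v)}$. With $v=v_0s$, the contribution of $Q_n$ is at most
\[(\kappa/v_0)^{1/2}\int_1^\infty s^{-2}e^{-t(s-1/s)/2}\,ds\leq(\kappa/v_0)^{1/2}/t.\]

The region $0\leq u<1$, $v\geq v_0$ meets each orbit at most $\pi\kappa$ times. Indeed, the points of an orbit in it correspond to vectors $\pm(c\tau+d)$ of squared length at most $v/v_0$. Any two of these span an area of at least $Nv$, so their lines make an angle of at least $Nv_0=1/\kappa$. By Cauchy--Schwarz, $r_n$ therefore contributes at most $(\pi\kappa I)^{1/2}\|r\|$.

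Dividing by $I$ and using \eqref{rnorm}, we get
\[|a(n)|\leq\kappa^{1/2}\Big(1+\frac3{2t}\Big)e^t+9.04\,\kappa^{1/4}\sqrt{t+\tfrac32}\;e^{t/2+t/\kappa}.\]
The claim follows because $\kappa\geq\sqrt{28}$.
\end{proof}

\begin{proposition}\label{big}
If $n\geq84$, then $m_j(n)>0$ for all $j$.
\end{proposition}
\begin{proof}
Since $|\chi_j(g)|\leq\chi_j(1)$, it suffices to show that
\begin{equation}\label{dom}
\frac{\omega_n(1)}{|Th|}>\sum_{[g]\neq1A}\frac{|c_g(n)|}{|C(g)|}.
\end{equation}
Put $B=\pi\sqrt{3n}$. The series $\frac12(\F_{[1A]}-248\breve\vt_1)$ is Zagier's form $q^{-3}+O(q)$. Its $n$th coefficient is the twisted trace $n^{-1/2}\sum_Q\chi_{-3}(Q)J(\tau_Q)/w_Q$; see \cite{Zagier} and, for general $n$, \cite[Theorem 1.1]{ANS}. Here $Q$ runs over the reduced binary quadratic forms of discriminant $-3n$, with root $\tau_Q$ and stabilizer of order $w_Q$, and $\chi_{-3}$ is the genus character.

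There are at most $2n$ such forms, and $|J-q^{-1}|<1400$ on the fundamental domain. At the principal form $q^{-1}=(-1)^ne^B$, and at the others $|q^{-1}|\leq e^{B/2}$. Thus
\[\omega_n(1)\geq2n^{-1/2}\big(e^B-2n(e^{B/2}+1400)\big)-496\geq1.99\,n^{-1/2}e^B.\]
For $n=84$ the last expression exceeds $10\,000\,|Th|$.

On the right of \eqref{dom}, the theta corrections contribute at most $24$, since $\sum_{[g]}1/|C(g)|=1$. The function $\Phi$ is increasing for $t\geq1$, so we may group the classes by their order. For $n=84$ we have the following upper bounds.
\[\begin{array}{c|cccccc}
N&2&3&4&5,6,7&8,9,10&\geq12\\\hline
\sum1/|C(g)|&1.077\cdot10^{-8}&7.92\cdot10^{-6}&1.33\cdot10^{-4}&0.00377&0.0291&1\\
\sum\Phi(B/N)/|C(g)|&781&163&55&168&55&338
\end{array}\]
By Lemma~\ref{estimate}, the right side of \eqref{dom} is at most $2\cdot28^{1/4}\cdot1560+24<7300$. This proves the case $n=84$. The ratio of our upper bound to our lower bound decreases with $n$, because $e^{-t}\Phi(t)$ decreases for $t\geq1$ and $n^{3/4}e^{B/N-B}$ decreases for $N\geq2$.
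\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{secId} and Propositions~\ref{virtual} and~\ref{big}, it remains to see that $m_j(n)\geq0$ for $32\leq n\leq81$. In this range $\omega_n(1)>0$. Since $\chi_j$ has norm $1$, the Cauchy--Schwarz inequality gives $m_j(n)\geq0$ whenever
\[\chi_j(1)\geq D(n):=\frac{|Th|}{\omega_n(1)}\Big(\sum_{[g]\neq1A}\frac{c_g(n)^2}{|C(g)|}\Big)^{1/2}.\]
Table~\ref{tabMid}, computed from the formulas for the $f_g$, gives an upper bound for $D(n)$ and the multiplicities of all characters of smaller degree. None of them is negative.
\end{proof}

\clearpage
\appendix
\section{Tables}

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
\[\begin{array}{lcrc|lcrc|lcrc}
g&\alpha&|C(g)|&\vt_g&g&\alpha&|C(g)|&\vt_g&g&\alpha&|C(g)|&\vt_g\\\hline
1A&0&|Th|&240\vt_1&8B&\frac14&96&0&19A&0&19&\frac35\vt_1\\
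2A&0&92897280&0&9A&0&5832&6\vt_9&20A&\frac12&20&0\\
3A&\frac13&12737088&6\vt_1^*&9B&0&729&-3\vt_9&21A&\frac13&21&-\frac18\vt_1^*\\
3B&0&472392&6\vt_1&9C&\frac13&162&0&24AB&\frac16&24&0\\
3C&\frac23&174960&0&10A&0&120&0&24CD&\frac1{12}&24&0\\
4A&0&387072&8\vt_4&12AB&\frac13&288&\vt_4^*&27A&\frac13&27&\vt_9^*\\
4B&\frac12&7680&0&12C&0&108&-\vt_4&27BC&\frac13&27&-\frac12\vt_9^*\\
5A&0&3000&0&12D&\frac16&24&0&28A&0&28&\vt_4\\
6A&\frac13&2160&0&13A&0&39&\frac37\vt_1&30AB&\frac23&30&0\\
6B&\frac23&1728&0&14A&0&56&0&31AB&0&31&-\frac14\vt_1\\
6C&0&648&0&15AB&\frac13&30&0&36A&0&36&2\vt_4-3\vt_{36}\\
7A&0&1176&2\vt_1&18A&0&72&0&36BC&0&36&-\vt_4\\
8A&\frac12&384&0&18B&\frac23&18&0&39AB&\frac13&39&\frac37\vt_1^*
\end{array}\]
\caption{Multipliers, centralizer orders and theta corrections. In the notation of \cite{GM}, $\alpha\equiv4v/h\pmod1$. For $13A$ that paper prints $\frac13$ in place of $\frac37$, which would make the constant term non-integral.}\label{tabData}
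\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.45}
\[\begin{array}{ll|ll}
g&E_g\ (j=0)\text{ and }U_g\ (j=1)&g&U_g\\\hline
2A&16\theta_{1-j}^4/t_1^3-8t_1&4B&2\eta_2^{11}/\eta_4^{10}\\
6A&t_1(t_1-3t_9)^2/t_3^2&8A&2\eta_2^3\eta_4^2/\eta_8^4\\
6B&t_1^2(t_1-3t_9)/t_3^2&8B&2\eta_4^8/(\eta_2\eta_8^6)\\
6C&t_1^3/t_3^2&12D&2\eta_4^2\eta_6^4/(\eta_2\eta_{12}^4)\\
10A&2\sum_{a+b\equiv j\,(2)}q^{(a^2+5b^2)/2}/t_5&20A&2\eta_2\eta_{10}^2/\eta_{20}^2\\
14A&\big[\sum_{a\equiv b\,(2)}q^{(a^2+7b^2)/4}\big]_j/t_7&24AB&2\eta_6\eta_8^2\eta_{12}/(\eta_4\eta_{24}^2)\\
18A&t_3^2/t_9&24CD&2\eta_4^2\eta_{12}^2/(\eta_2\eta_{24}^2)\\
18B&t_3(t_3-3t_{27})/t_9&4A,\ 12AB,\ 12C&U_{2A},\ U_{6B},\ U_{6C}\\
30AB&\big[\sum_{a\equiv b\,(2)}w(b)q^{(3a^2+5b^2)/4}\big]_j/t_{15}&28A,\ 36ABC&U_{14A},\ U_{18A}
\end{array}\]
\caption{Elements of even order. Here $t_d=\theta_j(d\tau)$, $[\Theta]_0=\Theta(\tau)-2\Theta(4\tau)$ and $[\Theta]_1=\Theta(\tau)-\Theta(\tau+\frac12)$.}\label{tabEven}
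\end{table}

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{3.5pt}
\[\begin{array}{c|rrrrrrrr||c|rrrrrrrr}
j\backslash n&16&17&20&21&24&25&28&29&j\backslash n&16&17&20&21&24&25&28&29\\\hline
3&0&0&0&0&0&0&0&2&29,30&0&0&0&2&14&20&84&144\\
4,5&0&0&0&0&0&0&2&0&31&0&0&0&4&22&32&140&232\\
7&0&0&0&0&0&0&2&2&32&0&0&2&6&18&34&160&248\\
8&0&0&0&0&0&0&2&2&33&0&0&4&6&22&50&242&352\\
9,10&0&0&1&0&0&0&0&2&34&0&0&4&8&28&54&256&390\\
11&0&0&0&0&0&0&2&2&35,36&0&0&4&8&38&60&284&462\\
12,13&0&0&0&0&0&2&14&18&37&0&2&8&8&44&82&388&636\\
14,15&0&0&0&0&2&2&8&18&38&0&2&6&10&52&86&404&668\\
16&0&0&0&0&4&2&10&20&39&0&2&12&12&56&116&560&880\\
17,18&0&0&0&0&4&4&18&40&40&0&0&10&16&68&128&616&960\\
19&0&0&2&0&2&8&38&54&41&0&2&12&14&80&150&706&1130\\
20&0&0&0&0&6&8&28&58&42&2&2&10&26&132&210&950&1582\\
21&0&0&2&2&4&10&48&74&43&2&2&12&24&136&220&998&1664\\
22,23&0&0&0&2&8&12&54&86&44&0&2&16&26&126&222&1048&1684\\
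24&0&0&0&2&8&12&56&86&45&2&2&14&26&140&234&1076&1768\\
25&0&0&2&2&4&14&76&104&46&2&2&16&28&154&264&1220&1986\\
26&0&0&0&2&10&14&64&106&47&0&4&24&36&180&320&1504&2428\\
27,28&1&0&0&2&14&20&82&144&48&4&6&32&62&332&550&2510&4146
\end{array}\]
\caption{The multiplicities $m_j(n)$ for $16\leq n\leq29$. Those of $\chi_1,\chi_2,\chi_6$ are zero.}\label{tabLow}
\end{table}

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{4pt}
\[\begin{array}{r|r|l||r|r|l}
n&D(n)<&m_j(n)&n&D(n)<&m_j(n)\\\hline
32&2000000&0,0,0,0,4,0,4,10,10,62,78,92,172&57&280&0,508\\
33&200000&0,0,0,4,4,4,8,10,24&60&6700&8,1400,23784\\
36&771000&0,0,4,20,12,24,36,44,88,444&61&71&6\\
37&43000&0,0,2,24,26,26&64&3400&16,5560\\
40&320000&0,2,10,72,104,80,182,266,448&65&51&32\\
41&21000&0,0,20&68&1800&100,20208\\
44&140000&0,0,72,448,464,520,984,1360&69&19&112\\
45&6300&0,8,100&72&890&258,72880\\
48&62000&0,24,296,1968,2340,2240,4554&73&5&404\\
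49&1300&0,28&76&480&1064,250164\\
52&29000&2,78,1410,9198&77&4&1374\\
53&890&2,114&80&260&3296,838040\\
56&14000&0,362,5820&81&2&4530
\end{array}\]
\caption{The range $32\leq n\leq81$. The lists run through $j=1,2,3,4,6,7,8,9,11,12,14,16,17$ as far as needed. Complex conjugate characters have equal multiplicities.}\label{tabMid}
\end{table}

\clearpage
\end{document}
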